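# Cut elimination for the master modality by unfolding one premise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained syntactic proof of cut elimination for the non-wellfounded sequent calculus for $\mathsf K^+$, the modal logic of transitive closure. To remove a cut, we keep the proof of its left premise non-wellfounded and unfold the proof of its right premise into a wellfounded derivation with an $\omega$-rule. An ordinary Gentzen induction then applies. The same unfolding turns cut admissibility into cut elimination.

## 1. Introduction

### Known proofs

The calculus below is Shamkanov's [9, 10], adapted from Bucheli, Kuznets and Studer [4]. Its cut-elimination theorem has been proved in three ways.

* **By a fixed-point theorem.** Shamkanov [9] writes recursive equations for a cut-elimination operator. He solves them in spaces equipped with well-ordered families of equivalence relations.
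* **By slicing proofs.** Sierra Miranda and Studer [11] use an ordinal-indexed hierarchy of calculi and three ways of adding cut. They track six preservation properties through eight auxiliary operations, induct on natural sums of ordinals, and push cuts upwards by two corecursions.
* **By semantics.** The theorem follows from soundness with cut and completeness without cut. The completeness proof in [10, §3], in the style of [4, 7], uses an auxiliary refutation calculus, refutation trees, a Kripke model and a truth lemma.

For other fixed-point calculi there are also methods based on multicuts [1] and reducibility candidates [5].

### What is new

The theorem is known, and the contribution is a simpler proof.

The difficult case is a cut on $\Box^+A$ whose right premise ends by introducing another formula $\Box^+B$. Reducing it produces a new cut on $\Box^+A$ with a cut on $A$ beneath it. Along an infinite branch this can recur forever, leaving infinitely many new cuts.

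We avoid this by **reading the two premises of the cut in different calculi**. The left premise keeps its non-wellfounded proof, whose last rule supplies exactly the two sequents that the reduction needs. The right premise is unfolded into a wellfounded derivation, which supplies the induction. Each new cut is then removed at once by an induction hypothesis. No cut is pushed along an infinite branch, no operation has to preserve a height or rank, and no model is built.

The tools have precedents. An $\omega$-rule for common knowledge was used by Alberucci and Jäger [2]. Brünnler and Studer [3] eliminated cuts from that calculus by a detour through nested sequents, using a weak invertibility property similar to our Lemma 2. Translations between $\omega$-derivations and non-wellfounded proofs, in the spirit of Lemmas 3 and 4, occur for the $\mu$-calculus [12] and for action logic [6, 8]. We assume no result from these papers.

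## 2. The calculus and the theorem

Formulas are built from variables and $\bot$ by $\to$, $\Box$ and $\Box^+$. Formulas of the form $\Box A$ or $\Box^+A$ are *modal*. Put $\Box^0A=A$ and $\Box^{n+1}A=\Box\Box^nA$.

A sequent $\Gamma\Rightarrow\Delta$ is a pair of finite multisets of formulas. The symbol $\subseteq$ means multiset inclusion. For sequents it means inclusion on both sides.

Define the multiset $C^\flat$ by
$$(\Box A)^\flat=\{A\},\qquad (\Box^+A)^\flat=\{A,\Box^+A\},\qquad C^\flat=\varnothing\ \text{ if $C$ is not modal}.$$
Let $\Gamma^\flat$ be the multiset union of the $C^\flat$ for $C\in\Gamma$.

The axioms are $\Gamma,p\Rightarrow p,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$. The rules are

$$
\frac{\Gamma\Rightarrow\Delta,A\qquad \Gamma,B\Rightarrow\Delta}{\Gamma,A\to B\Rightarrow\Delta}\,(\to\mathrm L)
\qquad
\frac{\Gamma,A\Rightarrow\Delta,B}{\Gamma\Rightarrow\Delta,A\to B}\,(\to\mathrm R)
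$$

$$
\frac{\Theta^\flat\Rightarrow A}{\Gamma\Rightarrow\Delta,\Box A}\,(\Box)
\qquad
\frac{\Theta^\flat\Rightarrow A\qquad\Theta^\flat\Rightarrow\Box^+A}{\Gamma\Rightarrow\Delta,\Box^+A}\,(\Box^+)
$$

$$
\frac{\Gamma\Rightarrow\Delta,C\qquad C,\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\Delta}\,(\mathrm{Cut}).
$$

The first two rules are *propositional* and the next two are *modal*. In each of these four, the formula displayed in the conclusion is *principal*. In the modal rules, $\Theta$ is any multiset of modal formulas with $\Theta\subseteq\Gamma$. In particular, we may take $\Theta^\flat=\Gamma^\flat$.

A *proof* is a possibly infinite tree, built from the axioms by these rules, that satisfies the following branch condition.

> **(B)** Every infinite branch passes through infinitely many modal inferences. From some point on, these are all $(\Box^+)$ inferences with the same principal formula, and the branch takes their right premises.

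Write $\vdash S$ if the sequent $S$ has a **cut-free** proof. Condition (B) concerns only tails of branches. Hence subtrees of proofs are proofs, and the propositional and modal rules preserve $\vdash$.

**Theorem.** *If a sequent $S$ has a proof, then $\vdash S$.*

The given proof need not be regular, and it may contain infinitely many cuts on formulas of unbounded size. In [11] the theorem is stated for proofs carrying annotations and witnesses. Section 4 derives that exact formulation.

## 3. The proof

### 3.1 Propositional reasoning

**Lemma 1.**

(a) *Weakening: if $\vdash S$ and $S\subseteq T$, then $\vdash T$.*

(b) *Inversion: if the conclusion of an instance of a propositional rule has a cut-free proof, then so does each premise.*

*Proof.* Truncate the given proof at the conclusions of its lowest modal inferences. The result is finite, by (B) and König's lemma. We induct on its height.

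An axiom or a modal inference remains correct, with the same premises, if we add formulas to its conclusion or delete an implication from it. This settles height $0$ in both parts.

Suppose the last inference is propositional. If we are in (b) and the implication to be inverted is principal, take the appropriate immediate subproof. Otherwise apply the induction hypothesis to the premises and repeat the inference. ∎

For each sequent $S$, fix a tree obtained by applying the propositional rules backwards until no member of a top sequent is an implication. The tree is finite, since each step removes an arrow. Call its top sequents the *leaves of $S$*. Two facts are immediate.

* Every leaf retains all members of $S$ that are not implications.
* Adding a formula to every succedent of the tree gives another tree of propositional inferences.

**Lemma 2.** *Let $\vdash\Gamma\Rightarrow\Delta,C$, where $C$ is not an implication. Let $\Phi\Rightarrow\Psi$ be a leaf of $\Gamma\Rightarrow\Delta$. Then at least one of the following holds:*

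(i) $\vdash\Phi\Rightarrow\Psi$;

(ii) *$C$ is a variable and $C\in\Phi$;*

(iii) *$C$ is modal and $\vdash\Phi^\flat\Rightarrow D$ for every $D\in C^\flat$.*

*Proof.* Inversion gives a cut-free proof of $\Phi\Rightarrow\Psi,C$. No member of this sequent is an implication, so the last step is an axiom or a modal inference.

If that step does not use the displayed $C$, delete $C$ from its conclusion to get (i). If it is an axiom using $C$, we have (ii). Otherwise $C$ is principal, and the premises are $\Theta^\flat\Rightarrow D$ for $D\in C^\flat$, where $\Theta\subseteq\Phi$. Weakening gives (iii). ∎

### 3.2 The $\omega$-rule

Consider the following rule, where again $\Theta\subseteq\Gamma$ consists of modal formulas:
$$
\frac{\Theta^\flat\Rightarrow\Box^nA\quad\text{for all }n\ge0}{\Gamma\Rightarrow\Delta,\Box^+A}\,(\omega).
$$
An *$\omega$-derivation* is a tree **without infinite branches**, built from the axioms by the propositional rules, $(\Box)$, $(\omega)$ and (Cut).

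**Lemma 3.** *The rule $(\omega)$ preserves $\vdash$. Hence $\vdash S$ whenever $S$ has a cut-free $\omega$-derivation.*

*Proof.* Fix $A$, and call a multiset $\Pi$ *good* if $\vdash\Pi\Rightarrow\Box^nA$ for all $n\ge0$. It suffices to show $\vdash\Pi\Rightarrow\Box^+A$ for every good $\Pi$, because the premises of $(\omega)$ then yield both premises of $(\Box^+)$.

Let $\Pi$ be good. Derive $\Pi\Rightarrow\Box^+A$ propositionally from the sequents $\Phi\Rightarrow\Psi,\Box^+A$, where $\Phi\Rightarrow\Psi$ ranges over the leaves of $\Pi\Rightarrow\varnothing$. At each leaf, apply Lemma 2 with $C=\Box^{n+1}A$ for every $n\ge 0$.

* If we obtain (i) for some $n$, weakening gives a cut-free proof of $\Phi\Rightarrow\Psi,\Box^+A$. Attach it.
* Otherwise (iii) holds for every $n$, which says that $\Phi^\flat$ is good. Infer $\Phi\Rightarrow\Psi,\Box^+A$ by $(\Box^+)$ from $\Phi^\flat\Rightarrow A$ and $\Phi^\flat\Rightarrow\Box^+A$. The left premise has a cut-free proof by goodness, and we attach it. At the right premise, repeat the construction with $\Phi^\flat$ in place of $\Pi$.

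Consider an infinite branch of the resulting cut-free tree. If it enters an attached proof, it satisfies (B). Otherwise it runs through infinitely many rounds of the construction. Its only modal step in each round goes to the right premise of $(\Box^+)$ with principal formula $\Box^+A$, so again (B) holds.

The second assertion follows by induction on the $\omega$-derivation. ∎

**Lemma 4 (unfolding).** *If $S$ has a proof $\pi$, then $S$ has an $\omega$-derivation, which is cut-free if $\pi$ is.*

*Proof.* We build the derivation from copies of nodes of $\pi$. An *unmarked* copy carries the original sequent. A node with sequent $\Gamma\Rightarrow\Delta,\Box^+A$ also has a copy *marked* $(A,n)$ for each $n\geq1$. This copy carries $\Gamma\Rightarrow\Delta,\Box^nA$.

Start with the unmarked root. The children of a copy of a node $x$ depend on the rule at $x$.

1. *An axiom, a propositional rule or (Cut).* Copy the premises, if any, and keep the current mark, if any. The replaced formula lies in the context, so we obtain an instance of the same rule.
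2. *$(\Box)$.* Take the unmarked copy of the premise. This is still an instance of $(\Box)$.
3. *$(\Box^+)$ with principal formula $\Box^+B$.* Let $y_0$ be the unmarked copy of the left premise. For $m\ge1$, let $y_m$ be the copy of the right premise marked $(B,m)$. Thus $y_m$ carries $\Theta^\flat\Rightarrow\Box^mB$ for every $m\geq0$.
   * If the current mark is $(B,n)$, take $y_{n-1}$ as the only child. This is an instance of $(\Box)$.
   * Otherwise $\Box^+B$ is still in the succedent. Take all the $y_m$ as children. This is an instance of $(\omega)$.

Suppose the new tree has an infinite branch. It projects to an infinite branch of $\pi$. By (B), from some point on all modal steps of the projected branch go to right premises of $(\Box^+)$ with one principal formula $\Box^+B$. After the first of these steps the mark is $(B,m)$ for some $m$. Non-modal steps keep the mark, and each of the infinitely many later modal steps lowers $m$ by one. This is impossible. ∎

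### 3.3 Cut

**Lemma 5.** *If $\vdash\Gamma\Rightarrow\Delta,C$ and $\vdash C,\Gamma\Rightarrow\Delta$, then $\vdash\Gamma\Rightarrow\Delta$.*

*Proof.* The main induction is on $C$, for all $\Gamma$ and $\Delta$ at once.

If $C=A\to B$, inversion and weakening give
$$\vdash\Gamma\Rightarrow\Delta,B,A,\qquad \vdash A,\Gamma\Rightarrow\Delta,B,\qquad \vdash B,\Gamma\Rightarrow\Delta.$$
By the main induction hypothesis we may cut on $A$ and then on $B$.

Now suppose $C$ is not an implication. By Lemma 4, the sequent $C,\Gamma\Rightarrow\Delta$ has a cut-free $\omega$-derivation. It therefore suffices to prove the following for every sequent $S$ with a cut-free $\omega$-derivation:

> For all $\Gamma,\Delta$: if $S\subseteq(C,\Gamma\Rightarrow\Delta)$ and $\vdash\Gamma\Rightarrow\Delta,C$, then $\vdash\Gamma\Rightarrow\Delta$.

We use a side induction on the derivation of $S$.

**Case 1: the last rule is propositional.** Its principal formula is not $C$, so it occurs in $\Gamma\Rightarrow\Delta$. Apply the same rule backwards to that occurrence, obtaining one or two sequents $\Gamma_i\Rightarrow\Delta_i$. The $i$-th premise of $S$ is contained in $C,\Gamma_i\Rightarrow\Delta_i$, and inversion gives $\vdash\Gamma_i\Rightarrow\Delta_i,C$. The side induction hypothesis gives $\vdash\Gamma_i\Rightarrow\Delta_i$. Reapply the rule.

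In the other two cases we prove $\vdash\Phi\Rightarrow\Psi$ for each leaf $\Phi\Rightarrow\Psi$ of $\Gamma\Rightarrow\Delta$, which suffices. By Lemma 2 we may assume (ii) or (iii). Note that $S$, with its implications deleted, is contained in $C,\Phi\Rightarrow\Psi$.

**Case 2: $S$ is an axiom.** Then $C,\Phi\Rightarrow\Psi$ is an axiom. Since $C$ is modal or already belongs to $\Phi$, the sequent $\Phi\Rightarrow\Psi$ is an axiom too.

**Case 3: the last rule is $(\Box)$ or $(\omega)$.** Let its premises be $\Theta^\flat\Rightarrow B_j$. Its principal formula belongs to $\Psi$, and $\Theta\subseteq C,\Phi$. Hence
$$(\Theta^\flat\Rightarrow B_j)\ \subseteq\ (C^\flat,\Phi^\flat\Rightarrow B_j).\tag{1}$$
By Lemma 3 and weakening, $\vdash C^\flat,\Phi^\flat\Rightarrow B_j$. We claim that $\vdash\Phi^\flat\Rightarrow B_j$ for every $j$.

* If $C$ is a variable, then $C^\flat$ is empty and the claim holds.
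* If $C=\Box A$, we have $\vdash A,\Phi^\flat\Rightarrow B_j$. By (iii) and weakening, $\vdash\Phi^\flat\Rightarrow B_j,A$. Cut on $A$ by the main induction hypothesis.
* If $C=\Box^+A$, the right side of (1) is $C,A,\Phi^\flat\Rightarrow B_j$. By (iii) and weakening, $\vdash A,\Phi^\flat\Rightarrow B_j,C$. The side induction hypothesis for the premise $\Theta^\flat\Rightarrow B_j$ therefore gives $\vdash A,\Phi^\flat\Rightarrow B_j$. Since (iii) also gives $\vdash\Phi^\flat\Rightarrow A$, we can cut on $A$ as before.

Now apply the same rule, $(\Box)$ or $(\omega)$, to the sequents $\Phi^\flat\Rightarrow B_j$. This yields $\vdash\Phi\Rightarrow\Psi$, by Lemma 3 in the case of $(\omega)$. ∎

**Proof of the Theorem.** By Lemma 4, $S$ has an $\omega$-derivation. Every rule in it preserves $\vdash$: this is Lemma 3 for $(\omega)$, Lemma 5 for (Cut), and immediate for the others. Induction on the derivation gives $\vdash S$. ∎

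## 4. The formulation with annotations and witnesses

This section only translates the Theorem into the notation of [11].

An *annotated sequent* is $\Gamma\Rightarrow_s\Delta$, where $s$ is either the symbol $\circ$ or a formula with $\Box^+s\in\Delta$. The propositional rules and (Cut) pass the annotation to their premises. The right premise of $(\Box^+)$ with principal formula $\Box^+A$ is annotated $A$. All other premises of modal rules are annotated $\circ$.

Call a right premise of $(\Box^+)$ *progressing* if it has the same annotation as the conclusion. Call every other premise of a modal rule a *witness premise*.

By recursion on the ordinal $\alpha$, a *proof of level $\alpha$* is a tree of annotated inferences such that:

* the tree stops at witness premises, each of which is supplied with a proof of level less than $\alpha$, called its *witness*;
* every infinite branch passes through infinitely many progressing premises.

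The system $\mathrm G^\infty_\ell\mathrm K^+_s+\mathsf{Cut}$ of [11] consists of the proofs, of any level, with root annotation $s$. The system $\mathrm G^\infty_\ell\mathrm K^+_s$ forbids cuts, including those in witnesses at any depth.

**Corollary (the main theorem of [11]).** *If $\mathrm G^\infty_\ell\mathrm K^+_s+\mathsf{Cut}$ proves $\Gamma\Rightarrow_s\Delta$, then so does $\mathrm G^\infty_\ell\mathrm K^+_s$.*

*Proof.* Recursively graft all witnesses onto the given proof, and erase the annotations. A branch enters witnesses only finitely often, because the level drops each time. After the last entry, all modal steps of an infinite branch are progressing, and there are infinitely many of them. So (B) holds, and the Theorem gives a cut-free proof $\pi$ of $\Gamma\Rightarrow\Delta$.

Annotate the root of $\pi$ with $s$ and propagate annotations upwards. The results are annotated sequents, since propositional rules retain modal formulas. On the tail described in (B), every modal step after the first is progressing. So each branch contains only finitely many witness premises.

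Write $y\prec x$ if $y$ is a witness premise strictly above $x$. This relation is therefore wellfounded. Let $\rho$ be its rank function. We show by induction on $\rho(x)$ that the subtree at $x$ gives a cut-free proof of level $\rho(x)$.

Stop the subtree at the lowest nodes $y\prec x$, and use the induction hypothesis to supply their witnesses. All modal steps on an infinite branch of the remaining tree are progressing, and by (B) there are infinitely many. This completes the induction. Take $x$ to be the root. ∎

## 5. Comparison and scope

In [11], corecursive cut-pushing is needed both for the admissibility of cuts on $\Box^+A$ and for the passage from admissibility to elimination. Here Lemma 4 reduces both to wellfounded induction. The only new infinite branches are built in Lemma 3, which involves no cuts and where (B) is evident. Weakening and inversion are used only as statements about provability, and contraction is not needed.

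Compared with the semantic route, Lemma 4 is the counting argument that soundness already requires, and Lemma 3 is the counterpart of the treatment of $\Box^+$ in the refutation trees of [10]. The refutation calculus, the model and the truth lemma are replaced by inversion and the three-case induction of Lemma 5.

As in [11], the theorem is a statement about provability. Lemma 3 inspects infinitely many proofs at once, so we do not claim that the resulting transformation is continuous or computable. We also do not treat the extension of the calculus by infinite sets of global assumptions studied in [9].

## References

1. B. Afshari and J. Kloibhofer, *Cut elimination for the alternation-free modal mu-calculus*, arXiv:2510.11293.
2. L. Alberucci and G. Jäger, *About cut elimination for logics of common knowledge*, Annals of Pure and Applied Logic 133 (2005).
3. K. Brünnler and T. Studer, *Syntactic cut-elimination for common knowledge*, Annals of Pure and Applied Logic 160 (2009).
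4. S. Bucheli, R. Kuznets and T. Studer, *Two ways to common knowledge*, Electronic Notes in Theoretical Computer Science 262 (2010).
5. G. Curzi and G. E. Leigh, *Making progress: reducibility candidates and cut elimination in the non-wellfounded realm*, arXiv:2602.01299.
6. A. Das and D. Pous, *Non-wellfounded proof theory for (Kleene+action)(algebras+lattices)*, CSL 2018.
7. C. Doczkal and G. Smolka, *Constructive completeness for modal logic with transitive closure*, CPP 2012.
8. W. Fussner, S. Santschi and B. Sierra Miranda, *Algebraic proof theory for infinitary action logic*, arXiv:2501.18231.
9. D. Shamkanov, *On structural proof theory of the modal logic $\mathsf K^+$ extended with infinitary derivations*, Logic Journal of the IGPL 33; arXiv:2310.10309.
10. D. Shamkanov, *A realization theorem for the modal logic of transitive closure $\mathsf K^+$*, arXiv:2402.04027.
11. B. Sierra Miranda and T. Studer, *Cut elimination for a non-wellfounded system for the master modality*, arXiv:2505.02700.
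12. T. Studer, *On the proof theory of the modal mu-calculus*, Studia Logica 89 (2008), 343–363.
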